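# Fair Almost-Sure Termination by Guarded Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic Caliper bounds the termination probability of a sequential higher-order program from below by that of a Markov chain. We extend its soundness theorem to concurrent programs with countable nondeterminism, to arbitrary countable Markov decision processes as models, and to arbitrary Borel fairness assumptions on both sides. We also prove a converse. The logic uses Iris with ordinary, natural-number step indices.

For finitely branching models, a refinement is provable exactly when the inequality between worst-case termination probabilities is true. For general models and fairness assumptions, the same holds for every nonzero bound, provided the prover declares a finitely branching tree of model runs outside the logic. Finally, we determine exactly which models are sound for worst-case termination without such a declaration.

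## 1 Introduction

A randomized concurrent program can run forever because its coin flips are unlucky or because the scheduler starves a thread. The usual guarantee is therefore *fair almost-sure termination*: termination with probability 1 under every fair scheduler. For first-order programs, this property has been studied since Hart, Sharir and Pnueli [7].

For higher-order programs with general references, Gregersen et al. [5] introduced Caliper. Their main theorem says that a proof of $\mathsf{spec}(m)\vdash\mathsf{rwp}\ e\ \{\Phi\}$ makes $e$ at least as likely to terminate as the Markov chain started at $m$. The program must be sequential, and they name adversarial nondeterminism in programs and models as future work. The later logic Foxtrot [12] supports concurrency, but compares *best-case* termination probabilities. Its authors leave the worst case open and expect it to require transfinite step indexing.

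As an example, take the function $\mathsf{walk}$ of [5], a symmetric random walk that recurses through the store, and add a thread that waits for it:

```
fix  ≜ λf. let r = ref (λx. x) in r ← (λx. f (!r) x); !r
walk ≜ fix (λf n. if n = 0 then () else if flip then f (n−1) else f (n+1))
spin ≜ rec spin d = if !d then () else spin d
main ≜ let d = ref false in fork (spin d); walk n; d ← true
```

An unfair scheduler can run $\mathsf{spin}$ forever. Under a fair one, $\mathsf{main}$ behaves like a random walk with finite pauses, so it terminates almost surely.

The obstacle to such an argument is that $\exists k.\ \triangleright^k\mathsf{False}$ is valid with natural-number step indices [15]. Each model step removes one later modality $\triangleright$. A model that may choose an arbitrarily long finite delay therefore lets one prove anything, and fairness permits such delays.

We use two ideas. First, under any one scheduler, all but an arbitrarily small part of the probability lies on a compact set of runs, that is, on a finitely branching tree. Declaring such a tree outside the logic replaces transfinite indices. Second, we attach a real *weight* to the model and allow couplings to redistribute it. This makes the logic complete.

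**Contributions.**

1. We prove soundness and completeness of guarded refinement for worst-case termination of concurrent programs against finitely branching models (Theorem 3.1).
2. We remove the branching restriction and admit all Borel fairness assumptions (Theorem 3.2). We also give a condition under which one proof covers all trees (Theorem 3.3).
3. We show that the unrestricted soundness statement is false, and characterize the models for which it holds (Theorem 3.5).

Unlike those of [5], our proofs are not mechanized, and we do not treat presampling tapes.

## 2 Background and Preliminaries

### 2.1 Probabilistic Semantics

We write $\mathcal D(X)$ for the sub-distributions on a countable set $X$, $\delta_x$ for a point mass, and $\mathbb E_\mu[p]$ for $\sum_x\mu(x)p(x)$.

**Definition 2.1.** A *Markov decision process* (MDP) has a countable set of states, some of which are *final*. Each state $s$ has a countable set $\mathsf{Act}(s)$ of actions, empty exactly when $s$ is final. Each action $a$ has a sub-distribution $\mathsf{step}(s,a)$ over states. The MDP is *finitely branching* if every $\mathsf{Act}(s)$ is finite.

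Supports may be infinite, so every Markov chain is finitely branching.

A *history* is a finite path $h=s_0a_1s_1\cdots a_ks_k$ of positive-probability transitions, of length $|h|=k$. We identify states with histories of length 0, and lift finality, $\mathsf{Act}$ and $\mathsf{step}$ to histories. A *scheduler* maps each non-final history to a probability distribution on its actions. A run either terminates, *aborts* (this accounts for missing mass), or is infinite. The infinite runs form a Polish space under the product topology.

For a Borel set $F$ of infinite runs, regarded as the fair ones, define

$$\mathsf{term}_F(s)\triangleq\inf_{\text{schedulers}}\ \Pr\nolimits_s[\text{the run terminates, or is infinite and not in }F].$$

We write $\mathsf{term}(s)$ when $F$ contains all infinite runs. For Markov chains this is the termination probability of [5].

**The language.** We use the tape-free language of [5], with higher-order functions, general references and uniform sampling $\mathsf{rand}\ N$. We add $\mathsf{fork}\ e$ and a primitive $\mathsf{any}$, which returns a natural number chosen by the scheduler. As usual, if $e$ is not a value and $K$ is an evaluation context, then $K[e]$ is not a value, and its steps are those of $e$ placed in $K$.

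Programs form an MDP. A state is a list of threads together with a heap, and it is final when all threads are values. An action $(i,c)$ selects a non-value thread $i$ and the result $c$ of $\mathsf{any}$, with $c=0$ if the next redex is not $\mathsf{any}$. A stuck thread aborts, and forked threads are appended to the list. We write $h[i]$ and $\sigma_h$ for thread $i$ and the heap at the end of $h$. An infinite run is *weakly fair* if every thread that never becomes a value is selected infinitely often.

### 2.2 Finite Approximations

Let $A$ be a set of histories. Call $h$ *$A$-done* if it is final or outside $A$. Let $\mathsf{val}^A(h)$ be the infimum, over schedulers, of the probability of reaching an $A$-done history from $h$. On functions $p$ from histories to $[0,1]$, define

$$(\mathcal Bp)(h)\triangleq\begin{cases}1&\text{if $h$ is $A$-done,}\\ \inf_{a\in\mathsf{Act}(h)}\mathbb E_{\mathsf{step}(h,a)}[p]&\text{otherwise.}\end{cases}$$

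Put $\mathsf{val}^A_0=0$ and $\mathsf{val}^A_{\alpha+1}=\mathcal B\,\mathsf{val}^A_\alpha$, and take suprema at limit ordinals. We omit $A$ when it contains all histories, so that $\mathsf{val}(s)=\mathsf{term}(s)$. Call $A$ *action-finite* if each history has only finitely many actions with a successor in $A$.

The following is standard in dynamic programming [16].

**Lemma 2.2.** The function $\mathsf{val}^A$ is the least fixed point of $\mathcal B$, and hence equals $\mathsf{val}^A_\kappa$ for some ordinal $\kappa$. If $A$ is action-finite, then $\mathsf{val}^A=\mathsf{val}^A_\omega$.

*Proof.* Let $p$ be the least fixed point. Conditioning on the first step gives $\mathsf{val}^A\ge\mathcal B\,\mathsf{val}^A$, so $\mathsf{val}^A\ge p$.

Conversely, at time $t$ choose an action within $\varepsilon2^{-t-1}$ of the infimum defining $\mathcal Bp$. Then $p(h_t)+\varepsilon2^{-t}$, stopped when $h_t$ is done and set to 0 on abort, is a nonnegative supermartingale. Since $p=1$ on done histories, one is reached with probability at most $p(h_0)+\varepsilon$.

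Now suppose $A$ is action-finite. For $k\ge1$, the actions with no successor in $A$ contribute a constant, independent of $k$, to the infimum in $\mathcal B\,\mathsf{val}^A_k$. The remaining minimum is finite and commutes with increasing limits. By monotone convergence, $\mathsf{val}^A_\omega$ is a fixed point. ∎

An infinite run lies *inside* $A$ if all its finite prefixes belong to $A$. An *$F$-tree* is a prefix-closed set of histories, with finitely many of each length, such that every infinite run inside it belongs to $F$. Every $F$-tree is action-finite.

**Lemma 2.3 (Tightness).**

1. If every infinite run inside $A$ belongs to $F$, then $\mathsf{term}_F(s)\le\mathsf{val}^A(s)$.
2. $\mathsf{term}_F(s)=\inf\{\mathsf{val}^A(s)\mid A\text{ is an $F$-tree}\}$.

*Proof.* (1) A run that terminates, or is infinite and not in $F$, reaches an $A$-done history.

(2) Fix a scheduler and $\varepsilon>0$. A finite Borel measure on a Polish space approximates every Borel set from within by compact sets [11, Theorem 17.11]. Choose a compact $Z\subseteq F$ missing at most $\varepsilon$ of the mass of $F$. Also choose finitely many aborting runs missing at most $\varepsilon$ of the abort probability. Let $A$ consist of the histories along all these runs.

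By compactness, $A$ has finitely many histories of each length. Since $Z$ is closed, every infinite run inside $A$ belongs to $Z$. Thus $A$ is an $F$-tree. None of the chosen runs reaches an $A$-done history, so

$$\mathsf{val}^A(s)\le1-\Pr[\text{the run aborts or is in }F]+2\varepsilon.$$

Take the infimum over schedulers and over $\varepsilon$, and use (1). ∎

The next lemma connects $\mathsf{term}_F$ with the usual definition. Call a scheduler *fair* if its infinite runs almost surely belong to $F$.

**Lemma 2.4.** If some scheduler is fair from each history, then $\mathsf{term}_F(s)$ is the infimum of the termination probability over fair schedulers.

*Proof.* Clearly $\mathsf{term}_F(s)$ is at most this infimum. Given an $F$-tree $A$ and any scheduler, follow that scheduler inside $A$ and switch to a fair one on leaving $A$. The result is fair. Its termination probability is at most the original probability of reaching an $A$-done history. Apply Lemma 2.3(2). ∎

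For weak fairness, the hypothesis is met by always selecting the thread that has waited longest.

### 2.3 Weighted Couplings

**Definition 2.5.** Let $w\ge0$, $\mu\in\mathcal D(X)$ and $\nu\in\mathcal D(Y)$. A *$w$-coupling* of $\mu$ and $\nu$ is a countably supported function $\gamma:\mathbb R_{\ge0}\times X\times Y\to[0,1]$ such that, for all $x$ and $y$,

$$\sum_{u,y}u\,\gamma(u,x,y)\ge w\,\mu(x),\qquad\sum_{u,x}\gamma(u,x,y)\le\nu(y).$$

It is *bounded* if $u\le1$ on its support.

A left-partial coupling $\pi$, as used in [5, 6], gives the $w$-coupling $\gamma(w,x,y)=\pi(x,y)$. In general, a coupling may give an outcome less probability if it compensates with more weight, as in importance sampling.

**Lemma 2.6.** Let $p,q\ge0$. If $u\,p(x)\le q(y)$ on the support of a $w$-coupling of $\mu$ and $\nu$, then $w\,\mathbb E_\mu[p]\le\mathbb E_\nu[q]$.

*Proof.* $w\,\mathbb E_\mu[p]\le\sum\gamma(u,x,y)\,u\,p(x)\le\sum\gamma(u,x,y)\,q(y)\le\mathbb E_\nu[q]$. ∎

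## 3 A Refinement Logic for Adversarial Scheduling

From now on, $h$ ranges over program histories and $g$ over histories of a model MDP. The ghost resource $\mathsf{spec}(w,g)$ records the model history $g$ and a weight $w\in[0,1]$. It represents an obligation to terminate with at least $w$ times the model's probability.

The logic has two parameters, both fixed outside Iris.

- The *assumption* $A$ is a set of program histories. Nothing needs to be proved once the program leaves $A$.
- The *guard* $\xi$ is a relation between program and model histories. The model may step only when $\xi(h,g)$ holds. A set $B$ of model histories denotes the guard $g\in B$.

For an initial configuration $\rho=([e],\sigma)$, we write $w\cdot m\precsim_{A,\xi}\rho$ if Iris validates

$$\mathsf{Heap}(\sigma)\ast\mathsf{spec}(w,m)\ \vdash\ \Rrightarrow_\top\exists J.\ J(\rho,m)\ast\mathsf{rwp}\ e\ \{\mathsf{True}\}.\tag{1}$$

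Here $\mathsf{Heap}(\sigma)$ collects the points-to assertions for $\sigma$, and $\Rrightarrow$ is the fancy update modality. The predicate $J(h,g)$ must be maintained at each step. It lets the prover attach ghost state to histories, and can otherwise be $\mathsf{True}$.

We write $m\precsim_\xi\rho$ when $w=1$ and $A$ contains all histories. We write $m\precsim\rho$ when, in addition, the guard always holds.

**Theorem 3.1 (Finitely branching models).** Let $m$ be a state of a finitely branching MDP. For every initial configuration $\rho$,

$$m\precsim\rho\iff\mathsf{term}(m)\le\mathsf{term}(\rho).$$

For a Markov chain and a sequential program, the forward implication is Caliper's soundness theorem. The backward implication fails in Caliper. A final model state supplies no laters, so against it Caliper cannot verify even $\mathsf{while\ flip\ do}\ ()$.

**Theorem 3.2 (Arbitrary models and fairness).** Let $m$ be a state of any MDP. Let $F$ and $G$ be Borel sets of infinite runs of the program and of the model, respectively. Consider the statement

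> (∗) For every $w\in[0,1)$ and every $F$-tree $A$, there is a $G$-tree $B$ with $w\cdot m\precsim_{A,B}\rho$.

Then (∗) implies $\mathsf{term}_G(m)\le\mathsf{term}_F(\rho)$. If $\mathsf{term}_G(m)>0$, the two are equivalent.

The tree $B$ only confines the model. The choice of its actions is still made inside the logic. Often a single proof covers all trees. Put

$$\xi(A)\triangleq\{g\mid\xi(h,g)\text{ for some }h\in A\}.$$

Call $\xi$ *tight* for $(F,G)$ if, for every $F$-tree $A$, the set $\xi(A)$ is action-finite and every infinite run inside it belongs to $G$.

**Theorem 3.3 (One proof for all trees).** If $\xi$ is tight for $(F,G)$ and $m\precsim_\xi\rho$, then $\mathsf{term}_G(m)\le\mathsf{term}_F(\rho)$.

**Corollary 3.4.** Label the state–action pairs of the program and the model by a countable set $\Sigma$. Suppose each model state has finitely many actions with any given label. Let $\xi(h,g)$ say that the label sequence of $g$ is a prefix of that of $h$. If $m\precsim_\xi\rho$, then for every Borel $S\subseteq\Sigma^\omega$,

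$$\mathsf{term}_{G_S}(m)\le\mathsf{term}_{F_S}(\rho),$$

where $F_S$ and $G_S$ are the sets of infinite runs whose label sequence lies in $S$.

One might hope to dispense with trees and guards altogether. The next theorem says exactly when this is possible.

**Theorem 3.5 (Optimality).** Let $m$ be a state of any MDP. The implication $m\precsim\rho\Rightarrow\mathsf{term}(m)\le\mathsf{term}(\rho)$ holds for all $\rho$ if and only if $\mathsf{val}_\omega(m)=\mathsf{term}(m)$.

The condition fails for the model that chooses a natural number and counts down to zero. There $\mathsf{term}(m)=1$ but $\mathsf{val}_\omega(m)=0$.

### 3.1 Basic Unary Rules

We display the rules for $J=\mathsf{True}$ and a guard $B$. Caliper's unary rules hold unchanged, and invariants may be opened around atomic steps. The new constructs satisfy

$$\mathsf{rwp}\ e\ \{\mathsf{True}\}\ast\Phi(())\vdash\mathsf{rwp}\ \mathsf{fork}\ e\ \{\Phi\},\qquad\forall n.\,\Phi(n)\vdash\mathsf{rwp}\ \mathsf{any}\ \{\Phi\}.$$

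### 3.2 Guarded Recursion and Coupling Rules

As in Caliper, model steps remove the laters introduced by Löb induction. Below, $e$ is not a value, $\star$ is a dummy outcome, and in the first two rules $g\in B$ and $b\in\mathsf{Act}(g)$.

**rwp-model.** If $\gamma$ is a bounded $w$-coupling of $\mathsf{step}(g,b)$ and $\delta_\star$, then

$$\mathsf{spec}(w,g)\ast\triangleright\big(\forall(u,g',\star)\in\operatorname{supp}\gamma.\ \mathsf{spec}(u,g')\mathrel{-\!\!*}\mathsf{rwp}\ e\ \{\Phi\}\big)\vdash\mathsf{rwp}\ e\ \{\Phi\}.$$

**rwp-coupl-rand.** If $\gamma$ is a bounded $w$-coupling of $\mathsf{step}(g,b)$ and the uniform distribution on $\{0,\dots,N\}$, then

$$\mathsf{spec}(w,g)\ast\triangleright\big(\forall(u,g',n)\in\operatorname{supp}\gamma.\ \mathsf{spec}(u,g')\mathrel{-\!\!*}\Phi(n)\big)\vdash\mathsf{rwp}\ \mathsf{rand}\ N\ \{\Phi\}.$$

**rwp-split.** If $u_0,\dots,u_N\in[0,1]$ have mean at least $w$, then

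$$\mathsf{spec}(w,g)\ast\big(\forall n\le N.\ \mathsf{spec}(u_n,g)\mathrel{-\!\!*}\Phi(n)\big)\vdash\mathsf{rwp}\ \mathsf{rand}\ N\ \{\Phi\}.$$

**rwp-limit.**

$$\mathsf{spec}(w,g)\ast\big(\forall u\in[0,w).\ \mathsf{spec}(u,g)\mathrel{-\!\!*}\mathsf{rwp}\ e\ \{\Phi\}\big)\vdash\mathsf{rwp}\ e\ \{\Phi\}.$$

With all weights equal to 1, the first two rules give Caliper's relational rules.

## 4 Semantic Model and Soundness

We use Iris as defined in [10], with natural-number step indices and without later credits. We assume the standard ghost-state constructions used below are available.

### 4.1 Model

The state interpretation is

$$I(w,g,h)\triangleq\mathsf{heap}^\bullet(\sigma_h)\ast\mathsf{spec}^\bullet(w,g)\ast J(h,g).$$

Its first two conjuncts are the authoritative counterparts of the points-to assertions and of $\mathsf{spec}$.

Fix $h$ and $a\in\mathsf{Act}(h)$, and let $\nu=\mathsf{step}(h,a)$. A postcondition $\Psi$ takes a weight in $[0,1]$, a model history, and a history in $\operatorname{supp}\nu$. The *coupling precondition* $\mathsf{cpl}_{h,a}(w,g)\{\Psi\}$, defined for all $w\ge0$, is the least Iris predicate closed under four constructors.

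- **cpl-prog.** There is a bounded $w$-coupling $\gamma$ of $\delta_g$ and $\nu$ with $\forall x\in\operatorname{supp}\gamma.\ \Psi(x)$.
- **cpl-model-prog.** $\xi(h,g)$ holds, and there are $b\in\mathsf{Act}(g)$ and a bounded $w$-coupling $\gamma$ of $\mathsf{step}(g,b)$ and $\nu$ with $\triangleright\,\forall x\in\operatorname{supp}\gamma.\ \Psi(x)$.
- **cpl-model.** $\xi(h,g)$ holds, and there are $b\in\mathsf{Act}(g)$ and a $w$-coupling $\gamma$ of $\mathsf{step}(g,b)$ and $\delta_\star$ with $\triangleright\,\forall(u,g',\star)\in\operatorname{supp}\gamma.\ \Rrightarrow_\emptyset\mathsf{cpl}_{h,a}(u,g')\{\Psi\}$.
- **cpl-limit.** $\forall u\in[0,w).\ \Rrightarrow_\emptyset\mathsf{cpl}_{h,a}(u,g)\{\Psi\}$.

The first three are weighted versions of Caliper's constructors. Weights may exceed 1 while only the model moves, but must be at most 1 after a program step.

Let $\mathsf{new}(h,h')$ be the set of pairs (index, expression) forked by the step from $h$ to $h'$. One step of $e$, running in thread $i$ under context $K$ and mask $E$, is described by

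$$\begin{aligned}\mathsf{St}^{i,K}_E(e)\{\Theta\}\triangleq{}&\forall h\in A,\ (i,c)\in\mathsf{Act}(h),\ w\in[0,1],\ g.\\&\ulcorner h[i]=K[e]\urcorner\mathrel{-\!\!*}I(w,g,h)\mathrel{-\!\!*}\ \Rrightarrow_{E,\emptyset}\mathsf{cpl}_{h,(i,c)}(w,g)\{\Psi\},\end{aligned}$$

where only $h$ and $c$ are quantified in the first two binders, and

$$\Psi(u,g',h')\triangleq\ulcorner h'\in A\urcorner\mathrel{-\!\!*}\ \Rrightarrow_{\emptyset,E}I(u,g',h')\ast\exists e'.\ \ulcorner h'[i]=K[e']\urcorner\ast\Theta(e',\mathsf{new}(h,h')).$$

The refinement weakest precondition is the least solution of the following equations, where $e$ is not a value and $-$ is the empty context:

$$\begin{aligned}\mathsf{rwp}^{i,K}_E\,v\,\{\Phi\}&=\ \Rrightarrow_E\Phi(v),\\ \mathsf{rwp}^{i,K}_E\,e\,\{\Phi\}&=\mathsf{St}^{i,K}_E(e)\Big\{(e',N).\ \mathsf{rwp}^{i,K}_E\,e'\,\{\Phi\}\ast\mathop{\ast}_{(j,f)\in N}\mathsf{rwp}^{j,-}_\top f\,\{\mathsf{True}\}\Big\}.\end{aligned}$$

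In (1), the annotations are $i=0$, $K=-$ and $E=\top$. The premise of the fork rule ranges over all new thread indices.

**Lemma 4.1.** $(\forall x.\ \Theta(x)\mathrel{-\!\!*}\Theta'(x))\ast\mathsf{St}(e)\{\Theta\}\vdash\mathsf{St}(e)\{\Theta'\}$, and likewise for $\mathsf{cpl}$.

*Proof.* Induct on $\mathsf{cpl}$. The wand passes under $\triangleright$ by $P\vdash\triangleright P$, under updates by framing, and to every branch of a universal quantifier. Then unfold $\mathsf{St}$. ∎

This lemma supplies the monotonicity required for the fixed point. The rules of Section 3 are obtained as follows.

- The frame and monotonicity rules follow by induction and Lemma 4.1.
- The bind rule follows by induction, because $\mathsf{St}^{i,K\circ K'}(e)$ and $\mathsf{St}^{i,K}(K'[e])$ concern the same step.
- The unary step rules use cpl-prog with $\gamma(w,g,h')=\nu(h')$.
- Invariants can be opened around an atomic step because the mask stays empty throughout $\mathsf{cpl}$.
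- The rules rwp-split and rwp-coupl-rand are instances of cpl-prog and cpl-model-prog.
- For rwp-model and rwp-limit, apply cpl-model or cpl-limit. Then update $\mathsf{spec}$, restore the mask, and use the premise at the same $h$ and $c$.

Since $J$ does not mention the weight, rwp-limit holds for every $J$.

### 4.2 Soundness

**Theorem 4.2 (Soundness).** Suppose $w\cdot m\precsim_{A,\xi}\rho$. For all $A'\subseteq A$ and $B\supseteq\xi(A')$,

$$w\cdot\mathsf{val}^B_\omega(m)\le\mathsf{val}^{A'}(\rho).$$

Write $U_k=\mathsf{val}^B_k$ and $V=\mathsf{val}^{A'}$. For $x\ge0$, define

$$L(w,g,x)\triangleq\forall k.\ \triangleright^k\ulcorner w\,U_k(g)\le x\urcorner.$$

This assertion is independent of resources. Since $U_k$ increases with $k$, it holds at step index $k$ exactly when $w\,U_k(g)\le x$. In particular, it holds at index 0.

Let $\langle E\rangle$ denote world satisfaction together with the token for the mask $E$. In [10], $\Rrightarrow_{E,E'}P$ is defined as

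$$\langle E\rangle\mathrel{-\!\!*}\mathsf{bupd}\big(\triangleright\mathsf{False}\lor(\langle E'\rangle\ast P)\big),$$

where $\mathsf{bupd}$ is the basic update. We have $\mathsf{bupd}\,L\vdash L$ by resource independence, and $\triangleright\mathsf{False}\vdash L$ because $L$ holds at index 0. Therefore:

$$\text{if }\ R\ast\langle E'\rangle\ast P\vdash L,\quad\text{then }\ R\ast\langle E\rangle\ast{\Rrightarrow_{E,E'}P}\vdash L.\tag{2}$$

We first treat one program step.

**Lemma 4.3.** Let $h\in A'$, $a\in\mathsf{Act}(h)$ and $q=\mathbb E_{\mathsf{step}(h,a)}[V]$. Then

$$\mathsf{cpl}_{h,a}(w,g)\{(u,g',h').\ \langle\emptyset\rangle\mathrel{-\!\!*}L(u,g',V(h'))\}\ \vdash\ \langle\emptyset\rangle\mathrel{-\!\!*}L(w,g,q).$$

*Proof.* Induct on $\mathsf{cpl}$. Each premise is a universally quantified family of assertions $\langle\emptyset\rangle\mathrel{-\!\!*}L(\dots)$, possibly under a later and an update. The update disappears by (2). The resource $\langle\emptyset\rangle$ can be moved under the later and supplied to every member of the family. It remains to check entailments between resource-independent assertions, which we do index by index.

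*Case cpl-prog.* At index $k$, we have $u\,U_k(g')\le V(h')$ on $\operatorname{supp}\gamma$. Lemma 2.6 gives $w\,U_k(g)\le q$.

*Case cpl-model-prog.* Index 0 is trivial. At index $k+1$, the premise holds at index $k$, so Lemma 2.6 gives $w\,\mathbb E_{\mathsf{step}(g,b)}[U_k]\le q$. The guard gives $g\in B$, and $g$ is not final. Hence $U_{k+1}(g)\le\mathbb E_{\mathsf{step}(g,b)}[U_k]$.

*Case cpl-model.* The same argument applies, with the constant $q$ in place of $V(h')$.

*Case cpl-limit.* If $u\,U_k(g)\le q$ for every $u\in[0,w)$, then $w\,U_k(g)\le q$. ∎

Next we combine threads, following the adequacy proof for Iris's total weakest precondition. For finite multisets $P$ of pairs $(i,e)$, let $\mathsf{pool}$ be the least fixed point of

$$\begin{aligned}\mathcal P(X)(P)\triangleq{}&\forall i,e,P'.\ \ulcorner P=P'\uplus\{(i,e)\}\text{ and }e\notin\mathit{Val}\urcorner\mathrel{-\!\!*}\\&\mathsf{St}^{i,-}_\top(e)\{(e',N).\ X(P'\uplus\{(i,e')\}\uplus N)\}.\end{aligned}$$

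**Lemma 4.4.**

1. $\mathsf{pool}(P)\ast\mathsf{pool}(Q)\vdash\mathsf{pool}(P\uplus Q)$.
2. $\mathsf{rwp}^{i,-}_\top\,e\,\{\Phi\}\vdash\mathsf{pool}(\{(i,e)\})$.

*Proof.* (1) Induct on $\mathsf{pool}(P)$ with the predicate

$$X(P)\triangleq\forall Q.\ \mathsf{pool}(Q)\mathrel{-\!\!*}\mathsf{pool}(P\uplus Q).$$

Fix $P$ and put $H=\mathcal P(X)(P)$. Now use strong induction on $\mathsf{pool}(Q)$ with $Y(Q)\triangleq H\mathrel{-\!\!*}\mathsf{pool}(P\uplus Q)$. We must show

$$H\ast\mathcal P(Y\land\mathsf{pool})(Q)\vdash\mathsf{pool}(P\uplus Q).$$

Unfold the goal. If the selected thread belongs to $P$, step it using $H$. The other conjunct entails $\mathsf{pool}(Q)$, which Lemma 4.1 carries across the step, and $X$ concludes. If the thread belongs to $Q$, step it using the second conjunct, carry $H$ across, and conclude with $Y$.

(2) Induct on $\mathsf{rwp}$, asserting the conclusion for empty contexts and mask $\top$. For a value, the conclusion is vacuous. Otherwise, after the step we have singleton pools for the successor and for each forked thread. Join them by (1), using Lemma 4.1. ∎

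*Proof of Theorem 4.2.* We show, by induction on $\mathsf{pool}(P)$, that it entails

$$\forall h,\ w\in[0,1],\ g.\ \ulcorner P\text{ lists the threads of }h\urcorner\mathrel{-\!\!*}I(w,g,h)\mathrel{-\!\!*}\langle\top\rangle\mathrel{-\!\!*}L(w,g,V(h)).$$

If $h$ is $A'$-done, then $V(h)=1$, and the conclusion follows from $w\le1$.

Otherwise $V(h)=\inf_a\mathbb E_{\mathsf{step}(h,a)}[V]$ by Lemma 2.2. It therefore suffices to prove $L(w,g,\mathbb E_{\mathsf{step}(h,a)}[V])$ for each action $a=(i,c)$. Since $h\in A$, we may instantiate the assertion $\mathsf{St}$ for thread $i$. By (2), we obtain $\langle\emptyset\rangle$ and a coupling precondition.

Its postcondition at $(u,g',h')$ entails $\langle\emptyset\rangle\mathrel{-\!\!*}L(u,g',V(h'))$. If $h'\notin A$, this holds because $V(h')=1$ and $u\le1$. If $h'\in A$, it follows from (2) and the induction hypothesis. Lemmas 4.1 and 4.3 complete the induction.

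Finally, allocate $\langle\top\rangle$ and the ghost state for $\sigma$ and $(w,m)$. By (1), (2) and Lemma 4.4(2), we obtain $\vdash L(w,m,V(\rho))$. A valid assertion holds at every step index, so $w\,U_k(m)\le V(\rho)$ for all $k$. ∎

*Proof of Theorem 3.3.* For an $F$-tree $A$, put $B=\xi(A)$. Lemma 2.3(1), Lemma 2.2 and Theorem 4.2 give

$$\mathsf{term}_G(m)\le\mathsf{val}^B(m)=\mathsf{val}^B_\omega(m)\le\mathsf{val}^A(\rho).$$

Take the infimum over $A$, using Lemma 2.3(2). ∎

*Proof of Corollary 3.4.* We check that $\xi$ is tight. An $F_S$-tree $A$ has finitely many label sequences of each length. Each label allows finitely many model actions, so $\xi(A)$ is action-finite.

Suppose an infinite run inside $\xi(A)$ has label sequence $\lambda$. The histories in $A$ labelled by prefixes of $\lambda$ form an infinite tree with finite levels. By König's lemma, $A$ contains an infinite run labelled $\lambda$. That run belongs to $F_S$, so $\lambda\in S$. ∎

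## 5 Completeness

The bound in Theorem 4.2 is exact. Completeness here is semantic: we establish the entailment (1) from the definitions of Section 4.1.

**Theorem 5.1 (Completeness).** Let $A$ and $B$ be any sets of program and model histories, and let $w\in[0,1]$. If

$$w\cdot\mathsf{val}^B_\omega(m)\le\mathsf{val}^A(\rho)\quad\text{and}\quad\mathsf{val}^A(\rho)>0,$$

then $w\cdot m\precsim_{A,B}\rho$.

Write $U_\alpha=\mathsf{val}^B_\alpha$ and $V_\alpha=\mathsf{val}^A_\alpha$. The proof first runs the model until it is done, converting its termination probability into weight. It then distributes that weight over the program's runs.

**Lemma 5.2.** Fix $h$, $a$ and $\Psi$, and abbreviate $\mathsf{cpl}_{h,a}(u,g)\{\Psi\}$ to $\mathsf{cpl}(u,g)$. Let

$$H_r\triangleq\forall u\in[0,r),\ \forall B\text{-done }g'.\ \mathsf{cpl}(u,g').$$

For every $w\ge0$, if $w\,U_\omega(g)<r$, then $H_r\vdash\mathsf{cpl}(w,g)$.

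*Proof.* The assertion $\exists k.\ \triangleright^k\mathsf{False}$ is valid, since at index $n$ one may take $k=n+1$. As $U_k\le U_\omega$, it suffices to prove, by induction on $k$, that for all $w$ and $g$,

$$w\,U_k(g)<r\quad\Longrightarrow\quad\triangleright^k\mathsf{False}\ast H_r\vdash\mathsf{cpl}(w,g).$$

The case $k=0$ is immediate. For $k+1$, if $g$ is $B$-done, then $w<r$ and $H_r$ applies.

Otherwise, choose $b\in\mathsf{Act}(g)$ and $\varepsilon>0$ such that $\mu=\mathsf{step}(g,b)$ satisfies $w(\mathbb E_\mu[U_k]+\varepsilon)\le r$. For $g'\in\operatorname{supp}\mu$, put

$$u_{g'}=\frac r{U_k(g')+\varepsilon},\qquad\gamma(u_{g'},g',\star)=\frac{w\,\mu(g')}{u_{g'}}.$$

The total mass of $\gamma$ is at most $w(\mathbb E_\mu[U_k]+\varepsilon)/r\le1$. Thus $\gamma$ is a $w$-coupling of $\mu$ and $\delta_\star$. Apply cpl-model, which removes one later. Since $u_{g'}U_k(g')<r$, the induction hypothesis applies to every outcome. ∎

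*Proof of Theorem 5.1.* Choose $\kappa$ with $V_\kappa=\mathsf{val}^A$. We use two pieces of ghost state.

- A ghost variable holds a program history. We write $\mathsf{hist}(h)$ for either half of it, and take $J(h,g)=\mathsf{hist}(h)$.
- An authoritative resource holds an ordinal at most $\kappa$, with $\min$ as composition. Its owner $\mathsf{rank}^\bullet(\alpha)$ may decrease $\alpha$ and issue persistent copies $\mathsf{rank}^\circ(\alpha)$. Together, $\mathsf{rank}^\bullet(\alpha)$ and $\mathsf{rank}^\circ(\beta)$ imply $\alpha\le\beta$.

If the initial expression is a value, there is nothing more to prove. Otherwise, rwp-limit replaces $w$ by an arbitrary smaller weight. Because $V_\kappa(\rho)>0$, we may thus assume $w\,U_\omega(m)<V_\kappa(\rho)$. Allocate an invariant $\mathsf{Inv}$ with the timeless body

$$\exists h,w,g,\alpha.\ \mathsf{hist}(h)\ast\mathsf{Heap}(\sigma_h)\ast\mathsf{spec}(w,g)\ast\mathsf{rank}^\bullet(\alpha)\ast\ulcorner w\,U_\omega(g)<V_\alpha(h)\urcorner.$$

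We prove by induction on $\beta\le\kappa$ that, for every $i$ and $e$,

$$\mathsf{Inv}\ast\mathsf{rank}^\circ(\beta)\vdash\mathsf{rwp}^{i,-}_\top\,e\,\{\mathsf{True}\}.$$

The case $\beta=\kappa$ proves the theorem.

Values are immediate. For a non-value, we receive $h\in A$, an action $a$, and $I(w,g,h)$. Open the invariant and strip its later by timelessness. Its $h$, $w$ and $g$ agree with ours, and its ordinal satisfies $\alpha\le\beta$.

The least ordinal $\eta$ with $w\,U_\omega(g)<V_\eta(h)$ is neither zero nor a limit. Write it as $\alpha'+1$, so that $\alpha'<\alpha\le\beta$. Put $\nu=\mathsf{step}(h,a)$ and $q=\mathbb E_\nu[V_{\alpha'}]$. Since $h$ is not $A$-done, $V_{\alpha'+1}(h)\le q$. We can therefore choose $r$ with

$$w\,U_\omega(g)<r<q.$$

By Lemma 5.2, it suffices to prove $\mathsf{cpl}(u,g')$ for $u<r$ and $B$-done $g'$. For each $h'\in\operatorname{supp}\nu$ with $V_{\alpha'}(h')>0$, put

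$$u_{h'}=\frac rq\,V_{\alpha'}(h'),\qquad\gamma(u_{h'},g',h')=\nu(h').$$

Then $u_{h'}\le1$ and $\sum_{h'}\nu(h')u_{h'}=r>u$. Hence $\gamma$ is a bounded $u$-coupling of $\delta_{g'}$ and $\nu$, and we apply cpl-prog.

For an outcome $h'$, update the history to $h'$, the model resource to $(u_{h'},g')$, and the rank to $\alpha'$. We can update the heap to $\sigma_{h'}$ because we own its authoritative part and all its points-to assertions. The invariant is restored, since

$$u_{h'}U_\omega(g')=u_{h'}<V_{\alpha'}(h').$$

Both $\mathsf{Inv}$ and $\mathsf{rank}^\circ(\alpha')$ are persistent. The induction hypothesis thus supplies the weakest preconditions for the successor expression and for every forked thread. ∎

The remaining theorems of Section 3 now follow.

*Proof of Theorem 3.1.* By Lemma 2.2, $\mathsf{val}_\omega(m)=\mathsf{term}(m)$. Theorem 4.2 gives the forward implication. Theorem 5.1 gives the converse when $\mathsf{term}(\rho)>0$.

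If $\mathsf{term}(\rho)=0$, then $e$ is not a value and $\mathsf{val}(m)=0$. By finite branching, every $g$ with $\mathsf{val}(g)=0$ has an action all of whose successors have value 0. Löb induction and rwp-model, with all weights 1, then prove

$$\forall g.\ \ulcorner\mathsf{val}(g)=0\urcorner\mathrel{-\!\!*}\mathsf{spec}(1,g)\mathrel{-\!\!*}\mathsf{rwp}\ e\ \{\mathsf{True}\}.\qquad∎$$

*Proof of Theorem 3.2.* Assume (∗). For each $w<1$ and each $F$-tree $A$, the tree $B$ supplied by (∗) satisfies

$$w\,\mathsf{term}_G(m)\le w\,\mathsf{val}^B(m)=w\,\mathsf{val}^B_\omega(m)\le\mathsf{val}^A(\rho).$$

Take the infimum over $A$ by Lemma 2.3(2), and let $w$ tend to 1.

Conversely, suppose $0<\mathsf{term}_G(m)\le\mathsf{term}_F(\rho)$. For each $w<1$ and each $F$-tree $A$, we have $w\,\mathsf{term}_G(m)<\mathsf{val}^A(\rho)$. By Lemma 2.3(2) for the model, some $G$-tree $B$ satisfies $w\,\mathsf{val}^B(m)<\mathsf{val}^A(\rho)$. Apply Theorem 5.1. ∎

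*Proof of Theorem 3.5.* If $\mathsf{val}_\omega(m)=\mathsf{term}(m)$, apply Theorem 4.2. Otherwise, choose integers $k,N$ with $\mathsf{val}_\omega(m)<k/N<\mathsf{term}(m)$. Let $\rho$ run

```
if rand (N−1) < k then () else (rec f x = f x) ()
```

Then $\mathsf{term}(\rho)=k/N<\mathsf{term}(m)$, although $m\precsim\rho$ by Theorem 5.1. ∎

## 6 Case Study: Waiting for a Random Walk

We verify $\mathsf{main}$ from Section 1 using Theorem 3.3. Let $F$ be the set of weakly fair runs.

**The model.** The states are the natural numbers and a final state $\mathsf{end}$. At $n$, the action *wait* stays at $n$. The action *move* goes to $n-1$ or $n+1$ with equal probability if $n>0$, and to $\mathsf{end}$ if $n=0$. Let $G$ contain the runs with infinitely many moves. By recurrence of the symmetric random walk, $G$ has probability zero under every scheduler. Hence $\mathsf{term}_G(n)=1$.

**The guard.** All recursive calls of $\mathsf{walk}$ are tail calls. Some constant $C$ therefore exceeds the number of consecutive steps thread 0 can take without sampling. Let $s(h)$ count the steps of thread 0, and let $\mathsf{mv}(g)$ and $\mathsf{wt}(g)$ count moves and waits. Define $\xi(h,g)$ by

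$$h[0]\notin\mathit{Val},\qquad s(h)\le C(1+\mathsf{mv}(g)),\qquad\mathsf{wt}(g)\le|h|.$$

To see that $\xi$ is tight, fix an $F$-tree $A$ and a number $k$. The histories in $A$ with $h[0]\notin\mathit{Val}$ and $s(h)\le k$ form a subtree. An infinite branch of it would be unfair, so by König's lemma their lengths have a bound $N(k)$.

Every $g\in\xi(A)$ thus satisfies $\mathsf{wt}(g)\le N(C(1+\mathsf{mv}(g)))$. Consequently every infinite run inside $\xi(A)$ has infinitely many moves. Action-finiteness is immediate.

**The refinement.** Let $\mathsf{fuel}$ and $\mathsf{pos}$ denote halves of two ghost variables. Thread 0 holds one half of each, initially $\mathsf{fuel}(C)$ and $\mathsf{pos}(n)$. Take

$$\begin{aligned}J(h,g)\triangleq{}&\ulcorner\mathsf{wt}(g)\le|h|\ \text{ and }\ (h[0]\in\mathit{Val}\Rightarrow g\text{ is final})\urcorner\\&\ast\exists k\in\mathbb N.\ \mathsf{fuel}(k)\ast\ulcorner s(h)+k=C(1+\mathsf{mv}(g))\urcorner.\end{aligned}$$

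For non-final $g$, this implies the guard. Before forking, allocate the invariant

$$\exists g.\ \mathsf{spec}(1,g)\ast\mathsf{pos}(\mathsf{last}\ g)\ast d\mapsto(\mathsf{last}\ g=\mathsf{end}).$$

Thread 0 spends one unit of fuel per step. We verify $\mathsf{walk}$ by Löb induction, keeping $\mathsf{pos}$ equal to its current argument. Each coin flip is coupled with *move* by cpl-model-prog. This removes the later before the recursive call and adds $C$ units of fuel, so the fuel never runs out. The final assignment is coupled with the move from 0 to $\mathsf{end}$. It is the only step that makes thread 0 a value, so $J$ and the invariant are preserved.

The waiting thread is also verified by Löb induction, opening the invariant at each load. If the flag is true, the thread exits. Otherwise the model is not final, and we couple the load with *wait*, which removes the later. This step increases both $|h|$ and $\mathsf{wt}(g)$ by one, so it preserves $J$. The thread's other steps preserve $J$ without any resources.

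Thus $n\precsim_\xi([\mathsf{main}],\emptyset)$, and $\mathsf{main}$ terminates almost surely under every weakly fair scheduler.

## 7 Related Work

**Guarded recursion for probabilistic refinement.** Caliper [5] is the closest work. We take from it the least-fixed-point weakest precondition, the structure of the coupling precondition, and the argument by finite model horizons. Left-partial couplings come from Clutch [6].

Aguirre and Birkedal [1] treat must-termination with probability and countable nondeterminism through a transfinitely indexed logical relation. Foxtrot [12] treats may-termination of concurrent probabilistic programs. A concurrent program without $\mathsf{any}$ is itself a finitely branching MDP, so Theorem 3.1 gives must-termination refinement against such programs with ordinary indices. Foxtrot observes only the main thread. That convention is covered by Theorems 4.2 and 5.1, with $A$ and $B$ the histories in which the main thread is not a value. We do not construct a logical relation for contextual refinement.

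**Guarded recursion for termination preservation.** Without probability, Tassarotti, Jung and Harper [17] and Trillium [18] prove fair termination-preserving refinements under finiteness conditions. Our history interpretation follows Trillium, and tight guards are a probabilistic counterpart of its relative image-finiteness. Spies et al. [15] explain the failure of ordinary step indexing on unbounded choice and repair it with ordinals. Theorem 3.5 gives the exact extent of that failure for our logic.

**Quantitative resources and completeness.** Distributing a real-valued resource over random outcomes, and passing to a limit in that resource, come from Eris [2] and Approxis [8]. Our weights are a multiplicative variant attached to the model.

Hostert et al. [9] give a general method for proving Iris-based logics complete. Storing the whole configuration in an invariant, as we do in Theorem 5.1, follows their approach. The bibliography of [13] also lists a work titled *Semantic Completeness of Higher-Order Probabilistic Separation Logics*. We have not seen it, and claim no priority for completeness in the sequential case.

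**Termination of first-order programs.** Majumdar and Sathiyanarayana [14] give sound and complete rules for probabilistic termination. Enea et al. [4] give rules for fair almost-sure termination of distributed algorithms. Such rules can be used to analyze our models. Replacing fairness by bounds on waiting times goes back to the explicit schedulers of Apt and Olderog [3]. Our $F$-trees play that role for arbitrary Borel assumptions.

## 8 Conclusion

Guarded refinement with ordinary step indices extends to concurrent probabilistic programs, adversarial models and Borel fairness assumptions. With weighted couplings, it proves every true comparison of termination probabilities against a finitely branching model, and every nonzero one in general. Soundness without a guard holds exactly when the model's worst-case termination probability is the limit of its finite-horizon values. A mechanization, presampling under concurrency, and a logical relation for contextual must-refinement remain to be developed.
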